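\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
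\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\hGg}{\widehat{\mathfrak{G}}}
\newcommand{\Co}{\mathring{X}}
\newcommand{\Cto}{\mathring{C}}
\newcommand{\Gout}{L_{\Co}\Gc}
\newcommand{\gout}{\g_{\Co}}
\newcommand{\GrGx}{\mathrm{Gr}_{\Gc,x}}
\newcommand{\GrGS}{\mathrm{Gr}_{\Gc,S}}
\newcommand{\vLambda}{\vec{\Lambda}}
\newcommand{\bfem}[1]{\emph{\textbf{#1}}}

\title[Sections of line bundles on $\Bun_\Gc$]{Sections of line bundles on the moduli stack of parahoric bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

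\begin{abstract}
In this paper we give a short algebraic proof of the theorem of Damiolini and Hong, conjectured by Pappas and Rapoport, which computes the sections of a line bundle on the stack of parahoric bundles as twisted conformal blocks. The known proof depends on the integrality of an ind-group. We replace that input by a calculation with the Bruhat cells of codimension at most one and a dimension count. The same method recovers the descent criterion of Damiolini and Hong.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gc$ be a parahoric Bruhat--Tits group scheme, generically simple and simply connected, on a smooth projective curve $X$ over an algebraically closed field $k$ of characteristic zero. When the stack $\Bun_\Gc$ of $\Gc$-bundles parametrizes ordinary or parabolic principal bundles, it is classical that sections of its line bundles are conformal blocks (see \cite{BL94,LS97} and the references there). Pappas and Rapoport predicted a similar description for every $\Gc$ \cite[Conjecture 3.7]{PR10}. Hong and Kumar obtained it under restrictions on $\Gc$ and on the level \cite[Theorem 12.1]{HK23}, and Damiolini and Hong settled the general case \cite[Theorems A and B]{DH24}. The purpose of this paper is to give a simpler proof of their result.

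\begin{introthm}[Theorem \ref{thm:TCB}]\label{thm:A}
For every dominant line bundle $\Lc$ on $\Bun_\Gc$, the space $\Ho^0(\Bun_\Gc,\Lc)$ is isomorphic to the space of twisted conformal blocks attached to the weights of $\Lc$.
\end{introthm}

Some notation is needed to explain where the difficulty lies. Fix a finite non-empty set $S\subset X$ such that $\Gc$ is reductive over $\Co=X\setminus S$. Heinloth's uniformization theorem \cite{Hei10} presents $\Bun_\Gc$ as the quotient of a product $\GrGS$ of affine flag varieties by the ind-group $\Gout$ of sections of $\Gc$ over $\Co$. Write $q\colon\GrGS\to\Bun_\Gc$ for the quotient map. Sections on $\Bun_\Gc$ are thus invariants of a group, whereas conformal blocks are invariants of its Lie algebra. The conjecture of Pappas and Rapoport asserts that these agree.

\begin{introthm}[Theorem \ref{thm:PR}]\label{thm:B}
For every line bundle $\Lc$ on $\Bun_\Gc$, pullback along $q$ is an isomorphism
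\[
\Ho^0(\Bun_\Gc,\Lc)\cong\left[\Ho^0(\GrGS,q^*\Lc)\right]^{\Ho^0(\Co,\Lie(\Gc))}.
\]
\end{introthm}

In \cite{DH24} this is deduced, through \cite[Proposition 7.4]{BL94}, from the integrality of $\Gout$ and of $\GrGS$. For the integrality of $\Gout$, one describes $\Gc|_{\Co}$ by a Galois cover \cite[Proposition 6.1.5]{DH23} and applies two results of Hong and Kumar. The first is irreducibility \cite[Theorem 9.5]{HK23}, proved by an equivariant version of an argument of Drinfeld \cite[\S5]{LS97}. That argument removes further points from the curve, and uses generation by unipotent elements over $k(X)$, fibrations in the analytic topology, and the simple connectedness of affine Grassmannians. The second is reducedness \cite[Corollary 11.5]{HK23}, which rests on the reducedness of affine flag varieties. The later treatment of Balaji and Pandey \cite{BP25} follows the same route.

Our proof of Theorem \ref{thm:B} uses none of these results. Its main tool is the following property of a simply connected group $G$ of rank $r$ (Lemma \ref{lem:cells}):
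\begin{quote}
\emph{After closed subsets of codimension at least two are removed from $G$ and from $\Ab^{2r}$, the first becomes a torsor over the second under a unipotent group.}
\end{quote}
A general curve misses a subset of codimension two, and unipotent torsors over affine schemes are trivial. Hence the problem of joining two elements of $\Gc(\Co)$ by a rational curve reduces to interpolation in a vector space. Differentiating along such curves, we find that a closed subgroup of $\Gout$ with the full Lie algebra is all of $\Gout$ (Proposition \ref{prop:subgroup}). Theorem \ref{thm:B} is the case of the stabilizer of a section. Besides uniformization, we only quote the basic theory of reductive group schemes and Steinberg's theorem that $\Gc$ is generically quasi-split.

For $G=\SL_2$ the map to $\Ab^{2r}$ is the familiar one taking a matrix to its first column. In general its components are also well known. They are the generators of Panyushev's polynomial algebra of invariants \cite{Pan10}, and they give the coordinates on monopole spaces of \cite{FKMM99}. Our contribution is their use in the study of $\Gout$.

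Theorem \ref{thm:A} follows from Theorem \ref{thm:B} and the affine Borel--Weil theorem, essentially as in \cite{DH24}. Applying Proposition \ref{prop:subgroup} to the stabilizer of a line, we also recover \cite[Theorem C]{DH24}, which is based on an idea of Sorger \cite{Sor99}.

\begin{introthm}[Theorem \ref{thm:descent}]
A dominant line bundle on $\GrGS$ which has the same level at all points of $S$, and which admits a non-zero conformal block, descends uniquely to $\Bun_\Gc$.
\end{introthm}

We do not revisit the computations of $\Pic(\Bun_\Gc)$ to which this criterion is applied in \cite{DH24}.

\section{Background and proof of the Pappas--Rapoport conjecture}\label{sec:PR}

Throughout, $k$ is algebraically closed of characteristic zero and $X$ is a smooth, connected, projective curve over $k$. The \bfem{parahoric Bruhat--Tits group scheme} $\Gc$ is smooth and affine over $X$ with connected fibers. Its geometric generic fiber is simple and simply connected, and its sections over each formal disk $\Db_x$ form a parahoric subgroup of $\Gc(\Db_x^\times)$. The finite set $S\neq\emptyset$ contains every point where the fiber is not reductive. Over the affine curve $\Co=X\setminus S$, all geometric fibers of $\Gc$ then have the root datum of one simple and simply connected $k$-group $G$. We put $\g=\Lie(G)$.

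\subsection{Sections on the stack of \texorpdfstring{$\Gc$}{G}-bundles}

For a $k$-algebra $R$, set $\Gout(R)=\Gc(\Co\times\Spec(R))$. Let $\gout=\Ho^0(\Co,\Lie(\Gc))$. With $\epsilon^2=0$, we have an identification of groups
\begin{equation}\label{eq:Lie}
\ker\big(\Gout(R[\epsilon])\to\Gout(R)\big)=\gout\otimes_kR.
\end{equation}
In particular we view $\gout$ as a subgroup of $\Gout(k[\epsilon])$.

Let $\GrGx$ be the affine flag variety of $\Gc$ at $x$. The product $\GrGS=\prod_{x\in S}\GrGx$ parametrizes $\Gc$-bundles with a trivialization over $\Co$, and it is an increasing union of closed subschemes of finite type over $k$. The uniformization theorem \cite[Theorems 1 and 4]{Hei10} says that the forgetful map $q$ induces an isomorphism
\begin{equation}\label{eq:unif}
\left[\Gout\backslash\GrGS\right]\cong\Bun_\Gc.
\end{equation}
So a line bundle $\Lc$ on $\Bun_\Gc$ amounts to the line bundle $q^*\Lc$ with an $\Gout$-linearization. For $s\in\Ho^0(\GrGS,q^*\Lc)$ and $g\in\Gout(R)$, the linearization defines a section $g^*s$ over $\GrGS\times\Spec(R)$, and
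\begin{equation}\label{eq:inv}
\Ho^0(\Bun_\Gc,\Lc)=\{s : g^*s=s\text{ for all $R$ and all }g\in\Gout(R)\}.
\end{equation}
The Lie algebra $\gout$ acts by the rule $\xi^*s=s-\epsilon\,(\xi\cdot s)$. As usual, a Lie algebra in the exponent denotes the subspace that it annihilates.

\subsection{The group \texorpdfstring{$\Gc$}{G} outside codimension two}\label{sec:cells}

Fix a pinning of $G$. It consists of a maximal torus $T$, a Borel subgroup $B\supset T$, and homomorphisms $\varphi_i\colon\SL_2\to G$ attached to the simple roots $\alpha_1,\dots,\alpha_r$. Write
\[
y_i(c)=\varphi_i\begin{pmatrix}1&0\\c&1\end{pmatrix}=\exp(cf_i).
\]
Let $B^-$ be the opposite Borel subgroup and $N$ the unipotent radical of $B$. Let $N'\subset B^-$ be the product of the root subgroups of all negative roots other than $-\alpha_1,\dots,-\alpha_r$; this is a unipotent group.

Let $v_i$ be a highest weight vector in the $i$-th fundamental representation. Define functions $a_i,b_i$ on $G$ by
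\[
gv_i=a_i(g)\,v_i+b_i(g)\,f_iv_i+(\text{vectors of other weights}),
\]
and put
\[
\Phi=(a_1,b_1,\dots,a_r,b_r)\colon G\longrightarrow E=\Ab^{2r}.
\]
The group $N$ fixes $v_i$, and $\Lie(N')$ lowers weights by at least two simple roots. Therefore $\Phi$ is invariant under the action $g\mapsto n'gn^{-1}$ of $N'\times N$.

Denoting the simple reflections by $s_i$, consider the sets
\[
G_i=B^-B\cup B^-s_iB,\qquad E_i=\{(a_i,b_i)\neq(0,0)\text{ and }a_j\neq0\text{ for all }j\neq i\}\subset E,
\]
and their unions $G^\circ=\bigcup_iG_i$ and $E^\circ=\bigcup_iE_i$.

\begin{lemma}\label{lem:cells}
The subsets $G^\circ\subset G$ and $E^\circ\subset E$ are open, with complements of codimension at least two. The map $\Phi$ restricts to an $(N'\times N)$-torsor $G^\circ\to E^\circ$.
\end{lemma}

\begin{proof}
The complement of $G^\circ$ is the union of the cells $B^-wB$ with $\ell(w)\geq2$, and such a cell has codimension $\ell(w)$. The set $E^\circ$ is open, and at a point outside it at least two coordinates vanish.

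Let $P_i\supset B$ be the minimal parabolic subgroup attached to $\alpha_i$, and let $N_i^-$ be the unipotent radical of its opposite. Multiplication $N_i^-\times P_i\to G$ is an open immersion with image $G_i$. Thus $G_i$ is open, and it is an $(N'\times N)$-torsor over $(N'\backslash N_i^-)\times(P_i/N)$.

We put coordinates on this quotient. The products $\prod_{j\neq i}y_j(c_j)$, taken in a fixed order, identify $N'\backslash N_i^-$ with $\Ab^{r-1}$. Since $G$ is simply connected, the simple coroots are a basis of the cocharacter lattice of $T$. Hence $(h,z)\mapsto\varphi_i(h)\prod_{j\neq i}\alpha_j^\vee(z_j)$ is an isomorphism of varieties from $\SL_2\times\Gm^{r-1}$ onto the Levi subgroup of $P_i$. Recording $z$ and the first column $(a,b)$ of $h$ then identifies $P_i/N$ with $(\Ab^2\setminus0)\times\Gm^{r-1}$.

The group $\varphi_i(\SL_2)$ acts on the span of $v_i,f_iv_i$ by the standard representation, and it fixes $v_j$ for $j\neq i$. So at the point
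\[
\prod_{j\neq i}y_j(c_j)\cdot\varphi_i(h)\cdot\prod_{j\neq i}\alpha_j^\vee(z_j)
\]
the components of $\Phi$ are
\begin{equation}\label{eq:coord}
(a_i,b_i)=(a,b)\qquad\text{and}\qquad(a_j,b_j)=(z_j,z_jc_j)\quad\text{for }j\neq i.
\end{equation}
These formulas give an isomorphism of the quotient onto $E_i$. Therefore $\Phi\colon G_i\to E_i$ is a torsor.

It remains to check that $G^\circ\cap\Phi^{-1}(E_i)=G_i$. Suppose that $g\in G_j$ with $j\neq i$, and that $\Phi(g)\in E_i$. Then $a_j(g)\neq0$. By \eqref{eq:coord} for the index $j$, the $\SL_2$-component of $g$ has non-zero upper left entry. Hence $g\in B^-B\subset G_i$.
\end{proof}

We now carry this picture over to $\Gc|_{\Co}$. The automorphism group of the triple $(G,B,T)$ is $A=T_\ad\rtimes D$, where $T_\ad$ is the adjoint torus and $D$ is the group of diagram automorphisms. It preserves $N$, $N'$ and $G^\circ$. Conjugation by $\tau\in T_\ad$ fixes $a_i$ and multiplies $b_i$ by $\alpha_i(\tau)^{-1}$, while $D$ permutes the pairs $(a_i,b_i)$. So $\Phi$ is equivariant for a \emph{linear} action of $A$ on $E$ which preserves $E^\circ$.

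The field $k(X)$ is perfect and, by Tsen's theorem, of dimension at most one. Over such a field every connected linear group has a Borel subgroup and only trivial torsors \cite[Theorem 1.9 and Corollary 10.2]{Ste65}. The scheme of Borel subgroups of $\Gc|_{\Co}$ is projective over the curve $\Co$ \cite[XXII, 5.8.3]{SGA3}, so a Borel subgroup of the generic fiber extends to a Borel subgroup $\Bc$ over $\Co$. As $\Co$ is affine, $\Bc$ contains a maximal torus $\Tc$ \cite[XXVI, 2.3]{SGA3}. The triple $(\Gc|_{\Co},\Bc,\Tc)$ is \'etale locally isomorphic to $(G,B,T)$ \cite[XXII, \S5 and XXIII, \S5]{SGA3}. It is therefore the twist of $(G,B,T)$ by an $A$-torsor $Q$ on $\Co$.

Twisting Lemma \ref{lem:cells} by $Q$ gives subgroups $\Nc,\Nc'\subset\Gc|_{\Co}$, a vector bundle $\Ec$ on $\Co$, open subschemes $\Gc^\circ\subset\Gc|_{\Co}$ and $\Ec^\circ\subset\Ec$, and an $(\Nc'\times\Nc)$-torsor
\begin{equation}\label{eq:torsor}
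\Phi\colon\Gc^\circ\longrightarrow\Ec^\circ.
\end{equation}
The exponential maps and the lower central series of $N$ and $N'$ are compatible with $A$. This has two consequences.
\begin{itemize}
\item[(U1)] The exponential identifies $\Nc$ and $\Nc'$, as schemes over $\Co$, with the vector bundles $\Lie(\Nc)$ and $\Lie(\Nc')$.
\item[(U2)] The group $\Nc'\times\Nc$ is a successive extension of vector bundles. Its torsors over any affine $\Co$-scheme are therefore trivial.
\end{itemize}

\subsection{Paths of sections}

An \bfem{interval} is a Zariski open subset $I\subset\Ab^1=\Spec(k[t])$ containing $0$ and $1$. We write $R[I]=R\otimes_k\Oc(I)$.

\begin{lemma}\label{lem:general}
Let $\Vc$ be a vector bundle on $\Co$, and let $\Vc^\circ\subset\Vc$ be an open subset whose complement has codimension at least two in every closed fiber.
\begin{itemize}
\item[(a)] The scheme $\Vc^\circ$ has a section over $\Co$.
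\item[(b)] For any two such sections $u_0,u_1$, there are an interval $I$ and an $\Co$-morphism $\Co\times I\to\Vc^\circ$ which restricts to $u_0$ at $t=0$ and to $u_1$ at $t=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a finite dimensional subspace $W\subset\Ho^0(\Co,\Vc)$ which generates $\Vc$. Each evaluation map $W\to\Vc_x$ is a linear surjection. So the closed set
\[
\{(w,x)\in W\times\Co : w(x)\notin\Vc^\circ\}
\]
has fibers of dimension at most $\dim W-2$ over the curve $\Co$. The closure $W'$ of its image in $W$ has dimension at most $\dim W-1$. Every element of the non-empty set $W\setminus W'$ is a section of $\Vc^\circ$, which proves (a).

For (b), take $W$ to contain $u_0$ and $u_1$, and pick $u_2\in W\setminus W'$. Choose a polynomial map $u\colon\Ab^1\to W$ with $u(i)=u_i$ for $i=0,1,2$. Then $I=\{0,1\}\cup u^{-1}(W\setminus W')$ is cofinite in $\Ab^1$, and $u(t)$ is a section of $\Vc^\circ$ for every $t\in I(k)$.
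\end{proof}

A \bfem{path} in $\Gout(R)$ is an element $\gamma\in\Gout(R[I])$ for some interval $I$. Let $\Gout(R)^0$ be the set of endpoints $\gamma(1)$ of paths with $\gamma(0)=1$. This is a subgroup of $\Gout(R)$, because paths can be multiplied and inverted over a common interval. If a path $\gamma$ starts in this subgroup then it ends in it, as one sees from the path $\gamma(0)^{-1}\gamma$.

\begin{prop}\label{prop:paths}
If $R$ is a finite dimensional local $k$-algebra, then $\Gout(R)^0=\Gout(R)$.
\end{prop}

\begin{proof}
Assume first that $R=k$, and let $g\in\Gc(\Co)$. By (U1), the paths $\exp(t\xi)$ show that $\Gout(k)^0$ contains $\Nc(\Co)$ and $\Nc'(\Co)$.

We begin by moving $g$ into $\Gc^\circ$. Consider the open subset $\{n : ng\in\Gc^\circ\}$ of $\Nc$. Over a closed point $x$, trivialize $Q$. The map $n\mapsto B^-ng(x)$ is an open immersion $N\to B^-\backslash G$, and $G\setminus G^\circ$ is the preimage of a closed subset of $B^-\backslash G$ of codimension at least two. So, by (U1), Lemma \ref{lem:general}(a) applies and gives $n\in\Nc(\Co)$ with $ng\in\Gc^\circ(\Co)$. Replacing $g$ by $ng$, we may assume that $g\in\Gc^\circ(\Co)$.

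Now $\Phi(1)$ and $\Phi(g)$ are sections of $\Ec^\circ$, and Lemma \ref{lem:general}(b) joins them by a morphism $\Co\times I\to\Ec^\circ$. The scheme $\Co\times I$ is affine, so by (U2) this morphism lifts through the torsor \eqref{eq:torsor}. The lift is a path $\gamma$ such that
\[
\gamma(0)\in\Nc'(\Co)\,\Nc(\Co)\qquad\text{and}\qquad\gamma(1)\in\Nc'(\Co)\,g\,\Nc(\Co).
\]
Thus $\Gout(k)^0$ contains $\gamma(0)$, hence $\gamma(1)$, hence $g$.

For general $R$, with maximal ideal $\m$, the first case allows us to assume that $g\equiv1$ modulo $\m$. The points $1\in\Gout(k[t])$ and $(1,g)\in\Gout(R\times R)$ then agree over $k[t]/(t^2-t)=k\times k$. Since $\Gc|_{\Co}$ is affine, they glue to a point over the ring
\[
k[t]\times_{k\times k}(R\times R)=R[t]/(t^2-t)\m R[t].
\]
This ring is a quotient of $R[t]$ by a nilpotent ideal. Since $\Gc$ is smooth and $\Co$ is affine, the point lifts to $\Gout(R[t])$. Any lift is a path from $1$ to $g$.
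\end{proof}

\subsection{Proving the conjecture}

A subgroup functor $H\subset\Gout$ is \bfem{closed} if every $g\in\Gout(R)$ determines an ideal $J_g\subset R$ with the following property: a homomorphism of $k$-algebras $\phi\colon R\to R'$ carries $g$ into $H(R')$ if and only if $\phi(J_g)=0$. The next statement takes the place of both the integrality of $\Gout$ and \cite[Proposition 7.4]{BL94}. Its proof uses the classical device of ideals that are stable under derivations.

\begin{prop}\label{prop:subgroup}
Let $H\subset\Gout$ be a closed subgroup functor such that $\gout\subset H(k[\epsilon])$. Then $H=\Gout$.
\end{prop}

\begin{proof}
For any $R$, the group \eqref{eq:Lie} is generated by the images of $\gout$ under the maps $k[\epsilon]\to R[\epsilon]$, $\epsilon\mapsto a\epsilon$, with $a\in R$. So it lies in $H(R[\epsilon])$.

We claim that, for $g\in\Gout(R)$, every $k$-derivation $\partial$ of $R$ preserves $J_g$. Put $\bar R=R/J_g$, so that the image $\bar g$ of $g$ lies in $H(\bar R)$. Consider the homomorphism
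\[
\phi\colon R\longrightarrow\bar R[\epsilon],\qquad a\longmapsto\bar a+\epsilon\,\overline{\partial a}.
\]
The element $\phi(g)\bar g^{-1}$ is trivial modulo $\epsilon$, so it lies in $H(\bar R[\epsilon])$. Hence $\phi(g)\in H(\bar R[\epsilon])$. This means that $\phi(J_g)=0$, which is the claim.

Next let $R$ be finite dimensional and local, and let $g\in\Gout(R)$. Proposition \ref{prop:paths} gives a path $\gamma\in\Gout(R[I])$ from $1$ to $g$. The elements of $J_\gamma$ vanish at $t=0$, because $\gamma(0)\in H(R)$. By the claim for $\partial=d/dt$, so do all their derivatives. Since the characteristic is zero and $R[I]\subset R[\![t]\!]$, we get $J_\gamma=0$. Therefore $g=\gamma(1)\in H(R)$.

Now let $R$ be finitely generated and $g\in\Gout(R)$. The previous case shows that $J_g\subset\m^n$ for every maximal ideal $\m$ and every $n$. By Krull's intersection theorem $J_g=0$, that is, $g\in H(R)$. Finally, since $\Gc$ is of finite presentation, every point of $\Gout$ comes from a finitely generated $k$-algebra.
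\end{proof}

\begin{theorem}\label{thm:PR}
For every line bundle $\Lc$ on $\Bun_\Gc$, pullback along $q$ is an isomorphism
\[
\Ho^0(\Bun_\Gc,\Lc)\cong\left[\Ho^0(\GrGS,q^*\Lc)\right]^{\gout}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:inv}, the left side is a subspace of the right side. Conversely, let $s$ be annihilated by $\gout$, and let $H\subset\Gout$ be its stabilizer. For $g\in\Gout(R)$ and a closed subscheme $Y\subset\GrGS$ of finite type, the restriction of $g^*s-s$ to $Y\times\Spec(R)$ lies in $\Ho^0(Y,q^*\Lc)\otimes_kR$. Take its coordinates in a $k$-basis of $\Ho^0(Y,q^*\Lc)$, and let $J_g$ be the ideal which they generate as $Y$ varies. These ideals show that $H$ is closed. By assumption $\gout\subset H(k[\epsilon])$. So $H=\Gout$ by Proposition \ref{prop:subgroup}, and $s$ descends by \eqref{eq:inv}.
\end{proof}

\begin{rmk}
In \cite{PR10,DH24} the space $\Ho^0(\GrGS,q^*\Lc)$ is also written as a tensor product over $x\in S$ of spaces of sections on $\GrGx$. That product is a completed one, and the two expressions agree by \eqref{eq:Kunneth} below.
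\end{rmk}

\section{Comparison with twisted conformal blocks}\label{sec:TCB}

\subsection{Twisted conformal blocks and the Borel--Weil theorem}\label{sec:BW}

Twisted conformal blocks \cite{Dam20,HK23} are defined in terms of a presentation
\begin{equation}\label{eq:cover}
\Gc|_{\Co}\cong\pi_*(G\times\Cto)^\Gamma,
\end{equation}
where $\Gamma\subset D$ and $\pi\colon\Cto\to\Co$ is an \'etale $\Gamma$-cover. We fix any such presentation.

\begin{rmk}
A presentation exists by \cite[Proposition 6.1.5]{DH23}. For completeness, here is how to see it from \S\ref{sec:cells}. Take for $\Cto$ a connected component of the $D$-torsor $Q/T_\ad$, and for $\Gamma$ its stabilizer. The right side of \eqref{eq:cover} is then the twist of $\Gc|_{\Co}$ by a torsor under $\Tc/\Zc$, where $\Zc$ is the center. This torsor lifts to $\Tc$, because $\Ho^2_{\text{\'et}}(\Co,\Zc)=0$ on an affine curve. The induced $\Gc$-torsor is generically trivial by Steinberg's theorem, so it extends to $X$. By \eqref{eq:unif} it is trivial over $\Co$, and \eqref{eq:cover} follows.
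\end{rmk}

Extend $\pi$ to a cover $\bar\pi\colon C\to X$ of smooth projective curves and set $\Gg=\bar\pi_*(\g\otimes\Oc_C)^\Gamma$, so that $\Gg(\Co)=\gout$. Let $\langle\,,\rangle$ be the invariant form on $\g$ for which long roots have square length $2$. For sections $\xi,\eta$ of $\Gg$ over $\Co$ or over $\Db_x^\times$, the differential $\langle d\xi,\eta\rangle$ is $\Gamma$-invariant, so we regard it as a differential on $\Co$ or on $\Db_x^\times$. The twisted affine Lie algebra at $x\in S$ is the central extension
\[
\hGg_x=\Gg(\Db_x^\times)\oplus k,\qquad[(\xi,a),(\eta,b)]=\big([\xi,\eta],\Res_x\langle d\xi,\eta\rangle\big).
\]
A dominant weight $\Lambda_x$ of $\hGg_x$ determines an irreducible integrable highest weight module $\Hc(\Lambda_x)$. The element $(0,1)$ acts on it by a scalar $c_x$, the \bfem{level}.

For a collection $\vLambda=(\Lambda_x)_{x\in S}$ of dominant weights, set $\Hc(\vLambda)=\bigotimes_x\Hc(\Lambda_x)$. For $\xi\in\gout$, let $\rho(\xi)$ be the operator on the dual $\Hc(\vLambda)^*$ given by the sum of the actions of the elements $(\xi|_{\Db_x^\times},0)$. Then
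\begin{equation}\label{eq:rho}
[\rho(\xi),\rho(\eta)]=\rho([\xi,\eta])-\sum_{x\in S}c_x\Res_x\langle d\xi,\eta\rangle.
\end{equation}
If the levels are all equal, then $\rho$ is a representation by the residue theorem. Its space of invariants is the space of \bfem{twisted conformal blocks}
\[
\VV^\dagger(\Gg;\vLambda)_{C\to X;S}=\big[\Hc(\vLambda)^*\big]^{\Gg(\Co)}.
\]

To relate these spaces to line bundles we quote two standard facts. Both are purely local, and both are also behind the comparison in \cite{DH24}.
\begin{itemize}
\item[(F1)] The ind-scheme $\GrGx$ is the filtered union of its Schubert varieties $Y_x$. These are integral and projective, and $\Ho^1(Y_x,\Oc)=0$. See \cite[Theorems 0.2 and 0.3, \S9]{PR08} and \cite[Chapter VIII]{Kum02}.
\item[(F2)] Every line bundle on $\GrGx$ is the bundle $\Lc_{\Lambda_x}$ attached to a weight of $\hGg_x$ \cite[\S10]{PR08}. If $\Lambda_x$ is dominant, then $\Lc_{\Lambda_x}$ is equivariant under a central extension of the loop group of $\Gc$ at $x$ by $\Gm$. Differentiating gives an action of $\hGg_x$, and $\Ho^0(\GrGx,\Lc_{\Lambda_x})\cong\Hc(\Lambda_x)^*$ as $\hGg_x$-modules. This is the Borel--Weil theorem of Kumar and Mathieu \cite[Chapter VIII]{Kum02}; see \cite[\S9]{PR08} and \cite[\S10]{HK23} for the translation to twisted loop groups.
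\end{itemize}

By (F1), the ring of global functions on $\GrGS\times\Spec(R)$ is $R$. Also by (F1), every line bundle on $\GrGS$ is the exterior product of its restrictions to the factors \cite[Exercise III.12.6]{Har77}. We write it as $\Lc_{\vLambda}=\boxtimes_x\Lc_{\Lambda_x}$. The K\"unneth formula gives
\begin{equation}\label{eq:Kunneth}
\Ho^0(\GrGS,\Lc_{\vLambda})=\varprojlim_{(Y_x)}\ \bigotimes_{x\in S}\Ho^0(Y_x,\Lc_{\Lambda_x}).
\end{equation}
We call $\Lc_{\vLambda}$ \bfem{dominant} if every $\Lambda_x$ is dominant, and in that case (F2) identifies \eqref{eq:Kunneth} with $\Hc(\vLambda)^*$. A line bundle on $\Bun_\Gc$ is dominant if its pullback to $\GrGS$ is.

\subsection{Matching the two actions}

As observed in \cite{DH24}, the Lie algebra $\gout$ is perfect:
\begin{equation}\label{eq:perfect}
[\gout,\gout]=\gout.
\end{equation}
Indeed, the bracket $\wedge^2\Lie(\Gc)\to\Lie(\Gc)$ is a map of vector bundles which is onto on every fiber over the affine curve $\Co$.

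\begin{theorem}\label{thm:TCB}
Let $\Lc$ be a dominant line bundle on $\Bun_\Gc$, with $q^*\Lc\cong\Lc_{\vLambda}$. Then the weights $\Lambda_x$ all have the same level, and pullback along $q$ is an isomorphism
\[
\Ho^0(\Bun_\Gc,\Lc)\cong\VV^\dagger(\Gg;\vLambda)_{C\to X;S}.
\]
\end{theorem}

\begin{proof}
An element $\xi\in\gout$ acts on $\Ho^0(\GrGS,q^*\Lc)=\Hc(\vLambda)^*$ in two ways: by $\rho(\xi)$, and by the operator $\rho'(\xi)$ coming from the linearization. By (F2), both arise from lifts to $q^*\Lc$ of the same automorphism $\xi$ of $\GrGS\times\Spec(k[\epsilon])$. Two such lifts differ by a global function, so $\rho(\xi)=\rho'(\xi)+\lambda(\xi)$ for a linear form $\lambda\colon\gout\to k$. Since $\rho'$ is a representation, \eqref{eq:rho} becomes
\begin{equation}\label{eq:lambda}
\lambda([\xi,\eta])=\sum_{x\in S}c_x\Res_x\langle d\xi,\eta\rangle.
\end{equation}

The equality of the levels, which is due to Zhu \cite[Proposition 4.1]{Zhu14}, can be read off from this formula. Let $h\in\g^\Gamma$ be the sum of the positive coroots, so that $\langle h,h\rangle\neq0$. For $u,v\in\Oc(\Co)$ the elements $uh$ and $vh$ commute, whence $\sum_xc_x\Res_x(v\,du)=0$. The forms $v\,du$ span $\Ho^0(\Co,\Omega^1)$. For distinct $x,y\in S$, this space contains a form whose only non-zero residues are $1$ at $x$ and $-1$ at $y$. Thus $c_x=c_y$.

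The right side of \eqref{eq:lambda} now vanishes by the residue theorem, and \eqref{eq:perfect} gives $\lambda=0$. So $\rho=\rho'$, and the statement follows from Theorem \ref{thm:PR}.
\end{proof}

\section{Descent of line bundles}

\subsection{Descent from a non-zero conformal block}

We end by showing that Proposition \ref{prop:subgroup} also replaces the integrality of $\Gout$ in the descent results of \cite{DH24}.

\begin{theorem}\label{thm:descent}
The map $q^*\colon\Pic(\Bun_\Gc)\to\Pic(\GrGS)$ is injective. Its image contains every dominant $\Lc_{\vLambda}$ whose levels are equal and for which $\VV^\dagger(\Gg;\vLambda)_{C\to X;S}\neq0$.
\end{theorem}

\begin{proof}
By (F1), two linearizations of a line bundle on $\GrGS$ differ by a character of $\Gout$. The kernel of a character is closed, and it contains $\gout$ by \eqref{eq:perfect}. So the character is trivial by Proposition \ref{prop:subgroup}, and $q^*$ is injective.

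Now let $s\neq0$ be a conformal block, seen as a section of $\Lc_{\vLambda}$. By (F2), every $g\in\Gout(R)$ has a lift $\hat g$ to $\Lc_{\vLambda}$, Zariski locally on $\Spec(R)$. The lift is unique up to a unit of the base. Let $H\subset\Gout$ be the subgroup functor defined by the condition that $\hat g^*s$ is locally a unit multiple of $s$.

Choose a closed subscheme $Y\subset\GrGS$ of finite type and a linear form $\mu$ on $\Ho^0(Y,\Lc_{\vLambda})$ with $\mu(s)=1$. If $\hat g^*s=as$ for a scalar $a$, then $a=\mu(\hat g^*s)$, and $a$ is a unit because $a\,\mu\big((\hat g^{-1})^*s\big)=1$. So $H$ is cut out by the equation $\hat g^*s=\mu(\hat g^*s)\,s$, which does not depend on the lift. As in the proof of Theorem \ref{thm:PR}, it follows that $H$ is closed. It contains $\gout$ because $s$ is a conformal block. Hence $H=\Gout$ by Proposition \ref{prop:subgroup}.

Locally, every $g$ therefore has exactly one lift which fixes $s$. By uniqueness, these lifts glue and are compatible with products and with base change. They form a linearization of $\Lc_{\vLambda}$, which descends by \eqref{eq:unif}.
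\end{proof}

\begin{thebibliography}{FKMM99}

\bibitem[BL94]{BL94} A.~Beauville and Y.~Laszlo, \emph{Conformal blocks and generalized theta functions}, Comm. Math. Phys. \textbf{164} (1994), 385--419.

\bibitem[BP25]{BP25} V.~Balaji and Y.~Pandey, \emph{Conformal blocks, parahoric torsors and Borel--Weil--Bott}, arXiv:2506.17573.

\bibitem[Dam20]{Dam20} C.~Damiolini, \emph{Conformal blocks attached to twisted groups}, Math. Z. \textbf{295} (2020), 1643--1681.

\bibitem[DH23]{DH23} C.~Damiolini and J.~Hong, \emph{Local types of $(\Gamma,G)$-bundles and parahoric group schemes}, Proc. Lond. Math. Soc. \textbf{127} (2023), 261--294.

\bibitem[DH24]{DH24} C.~Damiolini and J.~Hong, \emph{Line bundles on the moduli stack of parahoric bundles}, with an appendix by S.~Gao, arXiv:2412.08826.

\bibitem[FKMM99]{FKMM99} M.~Finkelberg, A.~Kuznetsov, N.~Markarian and I.~Mirkovi\'c, \emph{A note on the symplectic structure on the space of $G$-monopoles}, Comm. Math. Phys. \textbf{201} (1999), 411--421.

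\bibitem[Har77]{Har77} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. \textbf{52}, Springer, 1977.

\bibitem[Hei10]{Hei10} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. \textbf{347} (2010), 499--528.

\bibitem[HK23]{HK23} J.~Hong and S.~Kumar, \emph{Conformal blocks for Galois covers of algebraic curves}, Compos. Math. \textbf{159} (2023), 2191--2259.

\bibitem[Kum02]{Kum02} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem[LS97]{LS97} Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{30} (1997), 499--525.

\bibitem[Pan10]{Pan10} D.~I.~Panyushev, \emph{Actions of the derived group of a maximal unipotent subgroup on $G$-varieties}, Int. Math. Res. Not. (2010), 674--700.

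\bibitem[PR08]{PR08} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[PR10]{PR10} G.~Pappas and M.~Rapoport, \emph{Some questions about $\mathcal G$-bundles on curves}, Adv. Stud. Pure Math. \textbf{58} (2010), 159--171.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. \textbf{153}, Springer, 1970.

\bibitem[Sor99]{Sor99} C.~Sorger, \emph{On moduli of $G$-bundles on a curve for exceptional $G$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{32} (1999), 127--133.

\bibitem[Ste65]{Ste65} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\bibitem[Zhu14]{Zhu14} X.~Zhu, \emph{On the coherence conjecture of Pappas and Rapoport}, Ann. of Math. \textbf{180} (2014), 1--85.

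\end{thebibliography}

\end{document}
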